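\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\disc}{disc}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bc}{\mathbb C}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The eigenvalues near $1$ of an automorphism\\ of a simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fg$ be a simple complex Lie algebra. For every connected component of $\Aut(\fg)$ and every arc centred at $1$, we find the least number of eigenvalues with argument in that arc that an element of the component can have. The automorphisms need not have finite order. The result contains Reeder's inequality for Thomae's function, which receives a proof free of classification, and Serre's theorem on the smallest centralizers. The method also proves the conjecture of Panyushev and Yakimova on the index of periodic contractions.
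\end{abstract}

\tableofcontents

\section{Introduction}

Among any $m+1$ points on a circle of length one, two are at distance at most $1/(m+1)$. Tur\'an's theorem \cite{turan} turns this into a count: $n$ points have the fewest such close pairs when they are shared as evenly as possible among the vertices of a regular $m$-gon. If the points are the eigenvalues of a unitary matrix $g$, then close pairs give eigenvalues of $\Ad(g)$ near $1$. So we have a sharp statement about inner automorphisms of $\mathfrak{sl}_n$.

Now let $\fg$ be any simple complex Lie algebra, with Cartan subalgebra $\ft$, rank $r$ and root system $R$. Here the known bounds concern automorphisms of finite order, and the eigenvalue $1$ alone. Reeder \cite{reeder} proved that if $\theta\in\Aut(\fg)$ has order $m$, then
\begin{equation}\label{reeder}
\dim\fg^\theta\ge |R|/m.
\end{equation}
This is an upper bound for Thomae's function $\theta\mapsto 1/m$. He also showed that equality holds exactly when $\theta$ is {\bf ell-reg}: it preserves a Cartan subalgebra on which it has no nonzero fixed vector, and $\la\theta\ra$ acts freely on the roots of that subalgebra. His proof goes through the Kac diagrams type by type. For inner $\theta$ with $\theta^m=1$, the exact minimum of $\dim\fg^\theta$ is due to Serre \cite[Thm.~1]{ekv}; see also \cite{npp}.

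We remove the hypothesis on the order. For an invertible linear map $\theta$ and $0<\ep\le 1/2$, let $N(\theta,\ep)$ be the number of eigenvalues $z$ of $\theta$, with multiplicity, such that $|\arg z|<2\pi\ep$. Throughout the paper the integer $m\ge2$ is tied to $\ep$ by
\[\frac1{m+1}<\ep\le\frac1m.\]
If $\theta^m=1$, then $N(\theta,\ep)=\dim\fg^\theta$. So the following theorem contains Reeder's.

\begin{thm}\label{A}
For every $\theta\in\Aut(\fg)$ we have $N(\theta,\ep)\ge|R|/m$. If $\theta$ has finite order, then $N(\theta,1/m)=|R|/m$ if and only if $\theta$ is ell-reg of order $m$.
\end{thm}

To state the optimal bound we need some notation. Put $\zeta(a)=\exp(2\pi\sqrt{-1}\,a)$. Fix a connected component $\Gamma$ of $\Aut(\fg)$, and let $e$ be its order in the group of components. Choose homogeneous generators $f_1,\dots,f_r$ of the invariant polynomials on $\fg$, of degrees $d_1,\dots,d_r$, such that
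\[f_i(\theta x)=\zeta(\delta_i)f_i(x)\qquad(\theta\in\Gamma),\]
with $\delta_i\in\frac1e\bz$. Let $\lceil y\rceil_i$ be the least element of $\delta_i+\bz$ that is $\ge y$, and set
\[D(\ep)=\sum_{i=1}^r\bigl(2\lceil d_i\ep\rceil_i-1\bigr).\]
For $e=1$ we have $D(1/m)=r+2\sum_i\lfloor(d_i-1)/m\rfloor$, which is Serre's minimum.

\begin{thm}\label{B}
Let $m_0$ be the largest multiple of $e$ not exceeding $m$. Then
\[\min_{\theta\in\Gamma}N(\theta,\ep)=D(1/m_0),\]
apart from the following cases, where the minimum is as shown.
\[
\begin{array}{c|c|l}
\Gamma&m&\min N(\theta,\ep)\\ \hline
{}^2D_{n+1}&\text{odd}&n+2\sum_{j=1}^n\lfloor(2j+1)/m\rfloor\\
{}^2E_6&3&34\\
{}^3D_4&2&18\text{ if }\ep\le2/5,\quad 20\text{ if }\ep>2/5
\end{array}
\]
\end{thm}

For $e=1$ this says that at any point of the real span of the coroots, at least $\sum_i\lfloor(d_i-1)/m\rfloor$ positive roots take a value within $1/(m+1)$ of an integer, and that this number is best possible. In type $A$ it is the statement with which we began.

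We can also say which automorphisms with $\theta^m=1$ attain the minimum. For such $\theta$, let $\fg_k$ be the $\zeta(k/m)$-eigenspace. For $x=x_1+\dots+x_m$ with $x_k\in\fg_k$, put $x(t)=\sum_{k=1}^mt^{k/m}x_k$. The powers $t^a$ occurring in $f_i(x(t))$ satisfy $a\in\delta_i+\bz$ and $a\ge d_i/m$. Let $P_i(x)$ be the coefficient of the lowest permitted power, namely $t^{j_i}$ with $j_i=\lceil d_i/m\rceil_i$.

\begin{thm}\label{C}
If $\theta\in\Gamma$ and $\theta^m=1$, then $\dim\fg^\theta\ge D(1/m)$, with equality if and only if the polynomials $P_1,\dots,P_r$ on $\fg$ are algebraically independent. Equality holds whenever $\fg_1$ contains a regular element of $\fg$.
\end{thm}

Theorem \ref{C} is close to earlier work. Gradings with a regular element in $\fg_1$ were studied by Panyushev \cite{pan}. The inequality and the criterion can be extracted from Yakimova's degree inequality for contractions that preserve the index \cite[Thm.~3.8]{yak}; compare \cite[\S2.2]{py}. Corollary \ref{index} below shows that the relevant contraction always preserves the index.

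The proofs use a generic element of a Moy--Prasad lattice \cite{mp} in a twisted loop algebra, and its root valuations. For $\theta^m=1$, our basic inequality (Proposition \ref{basic}) is a counterpart of the dimension formula for affine Springer fibres \cite{kl,bez}; see also \cite{yun,chua}. We do not use those results. What allows $\ep$ to go down to $1/(m+1)$ is a second bilinear form on the lattice, that of Lemma \ref{forms}(c).

Theorem \ref{A} is proved in section \ref{secA} and Theorem \ref{C} in section \ref{secC}, without the classification of simple Lie algebras. Theorem \ref{B} is proved in sections \ref{secB} and \ref{secOut}. The classification enters only in Lemma \ref{torus} and when $e\nmid m$.

\section{Applications}

\subsection{Graded Lie algebras}

Let $\fg=\bigoplus_{k\in\bz/n\bz}\fg_k$ be a cyclic grading. Taking $\ep=j/n$ in Theorem \ref{A} gives
\[\sum_{|k|<j}\dim\fg_k\ \ge\ \frac{|R|}{\lfloor n/j\rfloor}\qquad(1\le j\le n/2).\]
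The case $j=1$ is \eqref{reeder}, and Theorem \ref{B} sharpens all of these inequalities. The next result extends Reeder's description of equality to regular gradings that need not be elliptic.

\begin{cor}\label{regular}
Suppose that $\fg_1$ contains a regular semisimple element for at least one $\theta_0\in\Gamma$ with $\theta_0^m=1$. Let $\theta\in\Gamma$ satisfy $\theta^m=1$. Then $\dim\fg^\theta=D(1/m)$ if and only if the space $\fg_1$ of $\theta$ contains a regular semisimple element.
\end{cor}

\subsection{Periodic contractions}

Let $\theta$ have order $m$. The {\bf periodic contraction} $\fg_{(0)}$ is the vector space $\bigoplus_{k=0}^{m-1}\fg_k$, in which the bracket of $\fg_k$ with $\fg_l$ is kept if $k+l<m$ and is replaced by zero otherwise. Its {\bf index} is the least dimension of a coadjoint stabilizer. Panyushev and Yakimova conjectured the following \cite[Conj.~3.1]{py}. They verified it in a number of cases, including $m\le3$, inner automorphisms of $\mathfrak{sl}_n$, and all periodic automorphisms of $\mathfrak{so}_n$ and $G_2$.

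\begin{cor}\label{index}
For every automorphism of finite order of a complex reductive Lie algebra $\fg$, the index of $\fg_{(0)}$ equals the rank of $\fg$.
\end{cor}

Both corollaries are proved in section \ref{secC}.

\section{Proof of Theorem \ref{A}}\label{secA}

\subsection{A preliminary reduction}

Let $\theta\in\Gamma$ and $\ep'<\ep$. We claim that some $\theta'\in\Gamma$ of finite order has $N(\theta',\ep')\le N(\theta,\ep)$. The semisimple part of $\theta$ lies in $\Gamma$ and generates a group whose Zariski closure $S$ is diagonalizable. Its projection $\theta_c$ to the maximal compact subgroup $S_c$ of $S$ lies in $\Gamma$, and its eigenvalues have the same arguments as those of $\theta$. Torsion points are dense in $S_c$, and any one close enough to $\theta_c$ will serve as $\theta'$.

The bounds in Theorems \ref{A} and \ref{B} are constant on intervals of $\ep$ that are open on the left. So in proving lower bounds we may, and do, assume that {\it $\theta$ has finite order and $\ep$ is rational}. Sections \ref{loop}--\ref{ineq} use only that $\fg$ is semisimple.

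\subsection{A lattice in the loop algebra}\label{loop}

Choose a basis $(y_l)$ of $\fg$ with $\theta y_l=\zeta(a_l)y_l$ and $\ep\le a_l<1+\ep$. The eigenvalues of $\theta$ are stable under inversion, so their exponents taken in $(0,1]$ add up to $\frac12(\dim\fg+\dim\fg^\theta)$. Adding $1$ for each exponent in $(0,\ep)$, we get
\begin{equation}\label{count}
2\sum_la_l=\dim\fg+N(\theta,\ep).
\end{equation}

Let $z_l$ be independent variables, one for each $y_l$, and let $\Bbbk$ be an algebraic closure of the field that they generate over $\bc$. Put $F=\Bbbk((t))$ and $O=\Bbbk[[t]]$. Let $E=\bigcup_n\Bbbk((t^{1/n}))$, an algebraically closed field with valuation $\val$ and valuation ring $O_E$. The automorphism $\gamma$ of $E$ given by $t^a\mapsto\zeta(a)t^a$ has fixed field $F$. We write $\fg(E)=\fg\otimes_\bc E$, and so on. Define
\[\mathcal L=\{u\in\fg(E):\gamma u=\theta u\},\qquad V=\mathcal L\cap t^\ep\fg(O_E).\]
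The vectors $u_l=t^{a_l}y_l$ form an $F$-basis of the Lie algebra $\mathcal L$ and an $O$-basis of $V$. The Killing form $\la\ ,\ \ra$ takes values in $F$ on $\mathcal L$.

For an $O$-lattice $\Lambda$ in a nondegenerate subspace, let $\disc\Lambda$ be the valuation of the Gram determinant of a basis. By \eqref{count},
\begin{equation}\label{discV}
\disc V=\dim\fg+N(\theta,\ep).
\end{equation}

\subsection{The generic element}

Let $X=\sum_lz_lu_l\in V$. Its coordinates $z_lt^{a_l}$ are algebraically independent over $\bc$, so $X$ is regular semisimple. We have an orthogonal decomposition $\mathcal L=\fc\oplus\fm$, where $\fc$ is the centralizer of $X$ and $\fm=[X,\mathcal L]$. The dimensions of $\fc$ and $\fm$ are $r$ and $|R|$, and $\ad X$ is invertible on $\fm$.

Let $M=V\cap\fm$, and let $U$ be the projection of $V$ to $\fc$. Then $M$ is a direct summand of $V$. The lattices $V$ and $M\oplus U$ have bases related by a unitriangular matrix, so
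\begin{equation}\label{split}
\dim\fg+N(\theta,\ep)=\disc M+\disc U.
\end{equation}

Fix a Borel subalgebra $\fb=\ft\oplus\fn$ of $\fg$, and let $G=\Aut(\fg)^\circ$. By the Iwasawa decomposition, $G(O_E)$ is transitive on the Borel subalgebras of $\fg(E)$. Hence
\[X=\kappa Z\qquad\text{with}\quad\kappa\in G(O_E),\quad Z\in t^\ep\fb(O_E).\]
Let $\xi\in t^\ep\ft(O_E)$ be the $\ft$-component of $Z$. As $Z$ is regular semisimple, $X=g\xi$ for some $g\in\kappa\exp\fn(E)$. The {\bf root valuations} of $X$ are the rational numbers
\[\nu_\al=\val\al(\xi)\ge\ep\qquad(\al\in R).\]
The equation $\gamma X=\theta X$ shows that $\gamma(g)^{-1}\theta g$ carries $\xi$ to $\gamma\xi$. This element therefore normalizes $\ft(E)$, on which it acts by an automorphism $\sigma$ of the root system. We have
\begin{equation}\label{sigma}
\gamma\xi=\sigma\xi,\qquad g^{-1}\fc=\{h\in\ft(E):\gamma h=\sigma h\}.
\end{equation}

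The next lemma is where the genericity of $X$ is used.

\begin{lemma}\label{derive}
Every $u\in V$ has the form $u=[A,X]+\kappa b$, with $A\in\fg(O_E)$ and $b\in t^\ep\fb(O_E)$.
\end{lemma}

\begin{proof}
It suffices to treat $u=u_l$. The derivation $\partial=\partial/\partial z_l$ extends to $\Bbbk$, and then coefficientwise to $E$, where it preserves each $t^aO_E$. Differentiating $X=\kappa Z$ gives
\[u_l=(\partial\kappa)\kappa^{-1}X+\kappa\,\partial Z.\]
Here $\partial Z\in t^\ep\fb(O_E)$. The operator $(\partial\kappa)\kappa^{-1}$ is an $O_E$-linear derivation of $\fg(O_E)$, so it equals $\ad A$ for some $A\in\fg(O_E)$.
\end{proof}

\begin{lemma}\label{forms}
Let $u,u'\in M$. Then
\begin{itemize}
\item[(a)] $\disc U\ge r+N(\sigma,\ep)$;
\item[(b)] $\la(\ad X)^{-1}u,u'\ra\in tO$;
\item[(c)] $\la(\ad X)^{m-1}u,u'\ra\in t^2O$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\fn_X=\kappa\fn(E)=g\fn(E)$. This space is isotropic, and $\ad X$ is invertible on it.

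(a) In Lemma \ref{derive}, let $h$ be the $\ft$-component of $b$. Then $\kappa b\in gh+\fn_X$, so the projection of that element of $V$ to $\fc$ is $gh$. By \eqref{sigma}, $g^{-1}U$ is contained in the lattice $\{h\in t^\ep\ft(O_E):\gamma h=\sigma h\}$. The computation giving \eqref{discV}, applied to $(\ft,\sigma)$, shows that this lattice has discriminant $r+N(\sigma,\ep)$.

(b) Write $u=[A,X]+\kappa b$ and $u'=[A',X]+\kappa b'$ as in Lemma \ref{derive}. Since $u$ and $u'$ project to zero in $\fc$, both $\kappa b$ and $\kappa b'$ lie in $\fn_X$. Choose $C\in\fn_X$ with $\kappa b=[C,X]$, so that $u=[A+C,X]$. As $u'$ is orthogonal to $\fc$, and $\la C,\kappa b'\ra=0$, we find
\[-\la(\ad X)^{-1}u,u'\ra=\la A,u'\ra+\la C,[A',X]\ra=\la A,u'\ra-\la\kappa b,A'\ra.\]
The right side has valuation at least $\ep>0$, and the left side lies in $F$.

(c) This element of $F$ has valuation at least $(m+1)\ep>1$.
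\end{proof}

\subsection{The basic inequality}\label{ineq}

Write $y_+=\max(y,0)$, and define
\[\phi(\nu)=\nu+(1-m\nu)_+.\]
Since $m\ge2$, we have $\phi(\nu)\ge1/m$, with equality only at $\nu=1/m$.

\begin{prop}\label{basic}
We have $\displaystyle N(\theta,\ep)\ge\sum_{\al\in R}\phi(\nu_\al)+N(\sigma,\ep)$.
\end{prop}

\begin{proof}
For $\lambda\in\Bbbk^\times$, consider the operator
\[T=(\ad X)^{-1}+\lambda t^{-1}(\ad X)^{m-1}\]
on $\fm$. Its eigenvalues are $\al(\xi)^{-1}\bigl(1+\lambda t^{-1}\al(\xi)^m\bigr)$ for $\al\in R$. If $\lambda$ avoids finitely many values, these have valuations $-\phi(\nu_\al)$. By Lemma \ref{forms}(b,c), the form $\la Tu,u'\ra$ takes values in $tO$ on $M$. Its Gram determinant therefore has valuation at least $|R|$. That is,
\[\disc M-\sum_{\al\in R}\phi(\nu_\al)\ge|R|.\]
Now apply \eqref{split} and Lemma \ref{forms}(a).
\end{proof}

\subsection{Conclusion of the proof}

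Proposition \ref{basic} gives $N(\theta,\ep)\ge|R|/m$ at once.

Suppose that $\ep=1/m$ and equality holds. Then every $\nu_\al$ equals $1/m$, so the discriminant $\prod_\al\al(\xi)$ of $X$ has valuation $|R|/m$. Hence the coefficient of $t^{1/m}$ in $X$ is regular semisimple. It follows that there is a regular semisimple $s\in\fg$ with $\theta s=\zeta(1/m)s$. Its centralizer $\ft_s$ is preserved by $\theta$.

On $[s,\fg]$, the map $\ad s$ is invertible and multiplies the eigenvalues of $\theta$ by $\zeta(1/m)$. These eigenvalues therefore form $|R|/m$ cosets of the group of $m$-th roots of unity. The arc $|\arg z|<2\pi/m$ contains one member of the trivial coset and two members of any other. So all the cosets are trivial, and $\ft_s^\theta=0$. Since $[s,\fg]$ generates $\fg$, we have $\theta^m=1$. If $\theta^j$ fixes a root $\al$ of $\ft_s$, then $\al(s)=\zeta(j/m)\al(s)$, whence $m\mid j$. Thus $\theta$ is ell-reg of order $m$.

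Conversely, if $\theta$ is ell-reg of order $m$, then $\fg^\theta$ has one basis vector for each of the $|R|/m$ orbits of roots. \qed

\section{Proof of Theorem \ref{C}}\label{secC}

In this section $\theta^m=1$ and $\ep=1/m$. Put $V^0=\mathcal L\cap\fg(O_E)$. Then
\[V=\bigoplus_{k=1}^mt^{k/m}\fg_k(O),\qquad V^0=\bigoplus_{k=0}^{m-1}t^{k/m}\fg_k(O).\]
The Killing form is a perfect pairing $V^0\times V\to tO$, and $[X,V^0]\subset M$.

\begin{lemma}\label{saturated}
For semisimple $\fg$, we have $[X,V^0]=M$ and $\disc M=|R|+\sum_{\al\in R}\nu_\al$.
\end{lemma}

\begin{proof}
As $M$ is a direct summand of $V$, every linear map $M\to tO$ is $\la A,\cdot\,\ra$ for some $A\in V^0$. It is then also $\la(\ad X)^{-1}u,\cdot\,\ra$, where $u=[X,A]\in M$. Together with Lemma \ref{forms}(b), this shows that $\la(\ad X)^{-1}u,u'\ra$ is a perfect pairing $M\times M\to tO$, and that every $u\in M$ arises from some $A$. Taking the Gram determinant gives the formula for $\disc M$.
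\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Consider the $O$-linear map
\[\beta:V\to O^r,\qquad\beta(u)=\bigl(t^{-j_i}df_i(X)(u)\bigr)_{1\le i\le r}.\]
It takes values in $O^r$ because $df_i(X)(u_l)=\partial f_i(X)/\partial z_l$. Its matrix modulo $t$ is the Jacobian matrix of $P_1,\dots,P_r$ at the generic point of $\fg$. So $\beta$ is onto if and only if the $P_i$ are algebraically independent.

The differentials $df_i(X)$ vanish on $\fm$, so $\beta$ factors through $U$. The Jacobian determinant of the $f_i$ on $\ft$ is a nonzero multiple of $\prod_{\al>0}\al$. Hence
\[2\,\mathrm{length}(\mathrm{coker}\,\beta)=\sum_{\al\in R}\nu_\al+\disc U-2\sum_ij_i=\dim\fg^\theta-D(1/m),\]
where the second equality comes from \eqref{split} and Lemma \ref{saturated}. This proves the inequality and the criterion.

Finally, let $s\in\fg_1$. For $y\in\fg$, the value $dP_i(s)(y)$ is the coefficient of $t^{j_i}$ in
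\[\sum_{k=1}^mt^{(d_i-1+k)/m}\,df_i(s)(y_k).\]
Only exponents in $\delta_i+\bz$ can occur, and $j_i$ is the only one in this range. So $dP_i(s)=df_i(s)$. If $s$ is regular, these are linearly independent, by Kostant's criterion \cite{kostant}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{regular}]
One direction is part of Theorem \ref{C}. For the other, let $I=\{i:j_i=d_i/m\}$. For $i\notin I$, the polynomial $f_i$ vanishes on the space $\fg_1$ of either $\theta$ or $\theta_0$. So $f=(f_1,\dots,f_r)$ maps both spaces into the coordinate subspace $\bc^I$. The hypothesis on $\theta_0$ shows that the discriminant, as a polynomial in the $f_i$, is not identically zero on $\bc^I$.

For $i\in I$ we have $P_i(x)=f_i(x_1)$. If $\dim\fg^\theta=D(1/m)$, these are algebraically independent, so $f(\fg_1)$ is dense in $\bc^I$. Hence the discriminant is not identically zero on $\fg_1$.
\end{proof}

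\begin{proof}[Proof of Corollary \ref{index}]
The centre splits off, and the case $\theta=1$ is clear. So let $\fg$ be semisimple and $m\ge2$. We have $V^0/tV^0=\fg_{(0)}\otimes\Bbbk$. The pairing above identifies $V/tV$ with its coadjoint module, and the class of $X$ with the generic point of $\fg_{(0)}^*$. By Lemma \ref{saturated}, $[X,V^0]$ is a direct summand of $V$ of rank $|R|$. So the generic coadjoint orbit has dimension $|R|$, and the index is $r$.
\end{proof}

\section{Proof of Theorem \ref{B} when $e$ divides $m$}\label{secB}

Let $\vartheta\in\Gamma$ be the automorphism preserving a pinning of $\fg$, and let $\check\rho$ be half the sum of the positive coroots. If $m_0\ge2$, the automorphism $\pi=\check\rho(\zeta(1/m_0))\vartheta$ satisfies $\pi^{m_0}=1$. It multiplies the regular nilpotent element of the pinning by $\zeta(1/m_0)$. By Theorem \ref{C},
\[N(\pi,\ep)=\dim\fg^\pi=D(1/m_0).\]
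So outside the table in Theorem \ref{B}, only the lower bound remains to be proved. We return to the setting of section \ref{secA}.

\subsection{Sorting the root valuations}

Let $\zeta(b_1),\dots,\zeta(b_r)$ be the eigenvalues of $\sigma$, with $0<b_i\le1$. Put $\bar b_i=b_i+1$ if $b_i<\ep$, and $\bar b_i=b_i$ otherwise. By \eqref{count} for $(\ft,\sigma)$, Proposition \ref{basic} reads
\begin{equation}\label{half}
\tfrac12\bigl(N(\theta,\ep)+r\bigr)\ \ge\ \sum_{\al>0}\phi(\nu_\al)+\sum_i\bar b_i.
\end{equation}
The following lemma iterates Springer's comparison of eigenvalues with degrees \cite{springer}.

\begin{lemma}\label{sort}
After renumbering the $b_i$, the numbers $b_1,\dots,b_r$ and $\nu_\al$ $(\al>0)$ can be sorted into $r$ lists, in such a way that the $i$-th list consists of $b_i$ and $d_i-1$ of the $\nu_\al$, and has its sum in $\delta_i+\bz$.
\end{lemma}

\begin{proof}
Write $\xi=\sum_a\xi_at^a$. By \eqref{sigma}, $\sigma\xi_a=\zeta(a)\xi_a$. Let $\mu_1<\dots<\mu_p$ be the distinct values of the $\nu_\al$. Put $R_0=R$ and
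\[R_s=\{\al:\nu_\al>\mu_s\}=\{\al\in R_{s-1}:\al(\xi_{\mu_s})=0\}.\]
These are $\sigma$-stable root systems, and $R_p$ is empty. Choose homogeneous generators $f_i^s$ of the polynomials on $\ft$ invariant under the Weyl group of $R_s$, of degrees $d_i^s$, such that $f_i^s\circ\sigma=\zeta(\delta_i^s)f_i^s$. Since $\sigma$ is induced by an element of $\Gamma(E)$, we may take $f_i^0=f_i|_\ft$ and $\delta_i^0=\delta_i$. The $f_i^p$ are linear, and the $\zeta(\delta_i^p)$ are the eigenvalues of $\sigma$.

The polynomial $Q_{ij}=\partial f_i^{s-1}/\partial f_j^s$ is homogeneous of degree $d_i^{s-1}-d_j^s$, and $Q_{ij}\circ\sigma=\zeta(\delta_i^{s-1}-\delta_j^s)Q_{ij}$. By the chain rule, $\det(Q_{ij})$ is a nonzero multiple of the product of the positive roots in $R_{s-1}\setminus R_s$. So it does not vanish at $\xi_{\mu_s}$. For $s=1,\dots,p$ in turn, we can therefore number the $f_j^s$ so that $Q_{ii}(\xi_{\mu_s})\ne0$ for all $i$. Then
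\[\ell_{is}:=d_i^{s-1}-d_i^s\ge0,\qquad\delta_i^{s-1}-\delta_i^s\equiv\ell_{is}\mu_s\pmod\bz.\]
Moreover $\sum_s\ell_{is}=d_i-1$, and $\sum_i\ell_{is}=\deg\det(Q_{ij})$ is the number of positive roots with $\nu_\al=\mu_s$. Put into the $i$-th list the number $b_i\equiv\delta_i^p$, and $\ell_{is}$ copies of each $\mu_s$.
\end{proof}

If $b_i$ is replaced by $\bar b_i$, the $i$-th list has $d_i$ entries, all at least $\ep$. Its sum is then at least $\lceil d_i\ep\rceil_i$. Since $\phi(\nu)\ge\nu$, we obtain from \eqref{half}, for every $\Gamma$,
\begin{equation}\label{crude}
N(\theta,\ep)\ge D(\ep).
\end{equation}
To replace $D(\ep)$ by $D(1/m)$, we must apply $\phi$ to the $b_i$ as well.

\subsection{The eigenvalues on the Cartan subalgebra}

\begin{lemma}\label{torus}
We have $\sum_i\bar b_i\ge\sum_i\phi(b_i)$.
\end{lemma}

\begin{proof}
Let $A$ be the multiset of those $b_i$ in $(0,\frac1{m+1}]$, and let $B$ be the multiset of those in $(\frac1{m+1},\frac1m)$. As $\ep>\frac1{m+1}$, it suffices to prove $|A|\ge\sum_i(1-mb_i)_+$, which is the same as
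\begin{equation}\label{AB}
m\sum_{a\in A}a\ \ge\ \sum_{b\in B}(1-mb).
\end{equation}
This can be checked on factors of the characteristic polynomial of $\sigma$. The eigenvalues $\pm1$ contribute nothing. Note that $0<1-mb<\frac1{m+1}$ for $b\in B$.

Suppose that $r>8$. Then $\fg$ is classical, and $\sigma$ is a signed permutation matrix (in type $A$, after adjoining an eigenvalue $\pm1$). So we need only consider factors $x^n\pm1$. For $x^n-1$, and for $x^n+1$ with $m$ odd, the map $b\mapsto1-mb$ embeds $B$ in $A$, and \eqref{AB} follows. For $x^n+1$ with $m$ even, the $b$'s are odd multiples of $\frac1{2n}$, and $1-mb$ is a positive multiple of $\frac1n$. The map $b\mapsto a=1-mb-\frac1{2n}$ then embeds $B$ in $A$, and $ma\ge2a\ge1-mb$.

Suppose that $r\le8$. We consider the $q$-th cyclotomic polynomial, of degree at most $8$, so that $q\le10$ or $q\in\{12,14,15,16,18,20,24,30\}$. We may assume that $B$ is nonempty, and then $1/q\in A$. Put $\Sigma=q\sum_{b\in B}(1-mb)$. If $\Sigma\le m$, the term $a=1/q$ alone gives \eqref{AB}. This applies when $q\le m(m+1)$: the interval $(\frac q{m+1},\frac qm)$ then contains at most one integer, so $\Sigma<\frac q{m+1}\le m$. If $\gcd(m,q)=1$, then $b\mapsto1-mb$ again embeds $B$ in $A$. The remaining cases are these:
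\[
\begin{array}{c|ccccccccc|cccc|cc}
m&2&2&2&2&2&2&2&2&2&3&3&3&3&4&4\\
q&8&10&12&14&16&18&20&24&30&15&18&24&30&24&30\\ \hline
\Sigma&2&0&2&4&2&4&8&2&12&3&3&3&0&4&2
\end{array}
\]
We have $\Sigma>m$ only for $m=2$ and $q=14,18,20,30$. In these cases $q$ times the left side of \eqref{AB} is $8,12,8,16$, respectively.
\end{proof}

\subsection{The lower bound}

Assume that $e\mid m$. Let $J_i\in\delta_i+\bz$ be the sum of the $i$-th list in Lemma \ref{sort}. Then $n_i=d_i-mJ_i$ is an integer. The sum of $\phi$ over the $i$-th list is
\[J_i+\sum_\nu(1-m\nu)_+\ \ge\ J_i+(n_i)_+.\]
The right side lies in $\delta_i+\bz$ and is at least $J_i+n_i/m=d_i/m$. It is therefore at least $\lceil d_i/m\rceil_i$. Summing over $i$, and using \eqref{half} and Lemma \ref{torus}, we get $N(\theta,\ep)\ge D(1/m)$. \qed

\section{The remaining outer cases}\label{secOut}

Now assume that $e\nmid m$. Each element of finite order in $\Gamma$ is conjugate to $\vartheta\exp(2\pi\sqrt{-1}\ad x)$, where $x\in\ft^\vartheta$ and all roots are real on $x$ \cite[Ch.~8]{kac}. Its eigenvalues are read off from the weights of $\fg^\vartheta$ on the eigenspaces of $\vartheta$. We record an eigenvalue $\zeta(a)$ by its exponent $a$, and write $\|a\|$ for the distance from $a$ to $\bz$. The symbol $[\,\cdot\,]$ is $1$ or $0$ according as the enclosed statement is true or false.

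\subsection{Types ${}^2A_{2n-1}$, ${}^2A_{2n}$, ${}^2D_{n+1}$}

Here $m$ is odd. Apart from $n$ copies of $0$ and some copies of $\frac12$, the exponents are as follows, with $i<j$.
\[
\begin{array}{c|l}
{}^2A_{2n-1}&\pm x_i\pm x_j+\{0,\frac12\},\quad\pm2x_i\\[2pt]
{}^2A_{2n}&\pm x_i\pm x_j+\{0,\frac12\},\quad\pm x_i+\{0,\frac12\},\quad\pm2x_i+\frac12\\[2pt]
{}^2D_{n+1}&\pm x_i\pm x_j,\quad\pm x_i+\{0,\frac12\}
\end{array}
\]
In type ${}^2A$ put $k=(m-1)/2$, $\eta=2\ep$ and $z_i=\|2x_i\|$. In type ${}^2D$ put $k=m$, $\eta=\ep$ and $z_i=\|x_i\|$. Thus $z_i\in[0,\frac12]$ and $\eta>1/(k+1)$. A pair of exponents $\{y,y+\frac12\}$ has a member of norm less than $\ep$ if and only if $\|2y\|<2\ep$. So $N(\theta,\ep)\ge n+2c$, with equality in type ${}^2D$, where
\[c=\sum_{i<j}w(z_i,z_j)+\sum_ip(z_i),\qquad w(z,z')=\bigl[\|z-z'\|<\eta\bigr]+\bigl[\|z+z'\|<\eta\bigr],\]
and $p$ is given in the table below. The table also defines integers $K_n$.
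\[
\begin{array}{c|l|l}
&p(z)&K_n\\ \hline
{}^2A_{2n-1}&[z<\eta/2]&\lfloor(2n-2)/k\rfloor\\
{}^2A_{2n}&[z<\eta]+[z>\frac12-\eta/2]&\lfloor2n/k\rfloor-[k\mid n]\\
{}^2D_{n+1}&[z<\eta]+[z>\frac12-\eta]&\lfloor(2n+1)/k\rfloor
\end{array}
\]
The minimum asserted in Theorem \ref{B} is $n+2(K_1+\dots+K_n)$. In type ${}^2D$ this is the definition. In type ${}^2A$ the invariant of degree $d$ has $\delta=d/2$, so that
\[D(1/2k)=n+2\sum_d\#\{a\in\tfrac d2+\bz:0<a<d/2k\},\]
and the two largest degrees together contribute $K_n$ to the sum.

We must show that $c\ge K_1+\dots+K_n$. If $k=1$, then $\eta>\frac12$ and $w=2$ identically, and $p\ge1$ in type ${}^2A_{2n}$. This gives the claim. So let $k\ge2$, in which case $\eta<\frac12$.

We imitate the familiar proof of Tur\'an's theorem by deletion of a vertex. Deleting $z_i$ lowers $c$ by its {\it degree} $p(z_i)+\sum_{j\ne i}w(z_i,z_j)$. By induction on $n$, it suffices to find a point of degree at least $K=K_n$. Suppose that $K\ge1$ and that all degrees are less than $K$.

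Let $Z_0$ consist of the points below $\eta/2$, and $Z_1$ of those above $\frac12-\eta/2$. Within each of these sets $w=2$. So both have at most $\lfloor K/2\rfloor$ points, except that in type ${}^2A_{2n-1}$ we only get $|Z_1|\le\lceil K/2\rceil$. Divide the other points into groups $C_1,\dots,C_s$ as follows: $y_j$ is the least of them not yet used, and $C_j$ consists of those in $[y_j,y_j+\eta)$. Then $|C_j|\le K$. If $s\ge1$, we have
\[\eta\ \le\ y_1+(\tfrac12-y_s)\ \le\ \tfrac12-(s-1)\eta\ <\ (k+3-2s)\,\eta/2.\]
Hence $2s\le k$. If $2s=k-1$, at least one of $y_1$ and $\frac12-y_s$ is less than $\eta$. If $2s=k$, both are.

If $y_1<\eta$, the degree of $y_1$ shows that $|Z_0|+|C_1|\le K-p(y_1)$. If $\frac12-y_s<\eta$, then likewise $|Z_1|+|C_s|\le K-p(y_s)$. If both hold and $s=1$, then $|Z_0|+|C_1|+|Z_1|\le K-p(y_1)$. We obtain the following upper bounds for $2n$, recalling that $k$ is odd in type ${}^2D$.
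\[
\begin{array}{c|c|c|c}
&2s\le k-2&2s=k-1&2s=k\\ \hline
{}^2A_{2n-1}&kK&kK+1&kK\\
{}^2A_{2n}&(k-2)K+4\lfloor K/2\rfloor&(k-1)K+2\lfloor K/2\rfloor&kK-2\\
{}^2D_{n+1}&(k-3)K+4\lfloor K/2\rfloor&kK-2&\text{impossible}
\end{array}
\]
Each row contradicts the definition of $K$. The first gives $2n\le kK+1$, whereas $kK\le2n-2$. The second gives $2n\le kK$, strictly if $K$ is odd, whereas $kK\le2n$, strictly if $K$ is even. The third gives $2n\le kK-2$, whereas $kK\le2n+1$.

It remains to attain the bound in type ${}^2D$. We place the points one at a time at the sites $0,\frac1m,\dots,\frac{m-1}{2m}$. Points at different sites have $w=0$. The successive increases in $c$ are $1,3,5,\dots$ at the first site, $1,2,3,\dots$ at the last, and $0,1,2,\dots$ at each of the other $(m-3)/2$ sites. So the increase $0$ is available $(m-3)/2$ times, each odd increase $(m+1)/2$ times, and each positive even increase $(m-1)/2$ times. These are exactly the multiplicities in the sequence $K_1,K_2,\dots$. Always choosing the cheapest site gives $c=K_1+\dots+K_n$.

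\subsection{Types ${}^2E_6$ and ${}^3D_4$}

The pairs $(d_i,\delta_i)$ are
\[
\begin{array}{c|l}
{}^2E_6&(2,0),\ (6,0),\ (8,0),\ (12,0),\ (5,\frac12),\ (9,\frac12)\\[2pt]
{}^3D_4&(2,0),\ (6,0),\ (4,\frac13),\ (4,\frac23).
\end{array}
\]
The function $D$ is continuous from the left, and it jumps only at the points $a/d_i$ with $a\in\delta_i+\bz$. For ${}^2E_6$, the jumps in $(0,\frac14)$ are at $\frac1{18},\frac1{12},\frac1{10},\frac18,\frac16$. For ${}^3D_4$, those in $(0,\frac13)$ are at $\frac1{12},\frac16$. All these denominators are multiples of $e$. So $D(\ep)=D(1/m_0)$ when $m\ge4$, and \eqref{crude} finishes the proof in this range. Two cases are left.

\medskip\noindent
{\bf Case 1: ${}^2E_6$ with $m=3$.} Here $\fg^\vartheta$ has type $F_4$, and its long roots give a subalgebra of type $D_4$ on which $\theta$ is inner. The other exponents are $\frac12$ (twice) and the pairs $\al(x)+\{0,\frac12\}$ for the $24$ short roots $\al$. As $\ep>\frac14$, each pair contributes at least $1$ to $N(\theta,\ep)$. By section \ref{secB}, the subalgebra $D_4$ contributes at least $10$. So $N(\theta,\ep)\ge34$.

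Take $x$ to be one third of the half-sum of the positive coroots of $D_4$. Then $D_4$ contributes exactly $10$. Twice a short root lies in the root lattice of $D_4$, so $\al(x)\in\frac16\bz$ for short $\al$, and each pair contributes exactly $1$. Thus $34$ is attained.

\medskip\noindent
{\bf Case 2: ${}^3D_4$ with $m=2$.} The $28$ exponents are
\[0,\quad0,\quad\pm\tfrac13,\quad\pm(x_i-x_j),\quad\pm x_i+\{0,\tfrac13,\tfrac23\},\]
where $x_1+x_2+x_3=0$. Call $a$ {\it far} if $\|a\|\ge\ep$. Since $\ep>\frac13$, three far numbers cannot add up to an integer. So at most two of $x_1-x_2$, $x_2-x_3$, $x_3-x_1$ are far. The triple $x_i+\{0,\frac13,\frac23\}$ has one far member if $\|3x_i\|\ge3\ep-1$, and none otherwise. Hence $N(\theta,\ep)$ is even and at least $28-2(2+3)=18$.

If it equals $18$, we may suppose that $x_1-x_3$ and $x_2-x_3$ are far. Their sum is $-3x_3$, so $3\ep-1\le\|3x_3\|\le1-2\ep$, and $\ep\le\frac25$. The point $x=\frac1{15}(2,2,-4)$ gives $N(\theta,\ep)=18$ for $\ep\le\frac25$. The point $x=\frac16(1,1,-2)$ gives $N(\theta,\ep)\le20$ for $\ep\le\frac12$. This completes the proof of Theorem \ref{B}. \qed

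\end{document}
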